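# Capacity Region of the UAV-Enabled $K$-User Broadcast Channel in the Plane: A Polynomial-Time Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rates that an unmanned aerial vehicle (UAV) can deliver to ground users depend on its trajectory. With finite speed and flight duration, capacity regions have been determined for two users and for users on a line. This paper treats the broadcast channel (BC) with any number of users placed anywhere in the plane. For every fixed $\varepsilon>0$, we give a deterministic polynomial-time algorithm that computes a trajectory and a superposition coding schedule delivering prescribed amounts of data within $1+\varepsilon$ times the information-theoretic minimum time. Consequently, every boundary point of the capacity region can be computed and achieved in polynomial time, up to a factor $1+\varepsilon$ in rate and in speed. No assumption is made on the flight duration, altitude, user spacing or signal-to-noise ratio, and the noise powers may differ by any fixed factor. The tolerance in speed is necessary: under the exact speed limit, approximating the symmetric capacity is NP-hard even within exponential factors. The running time also cannot be polynomial in $1/\varepsilon$ unless P = NP. The main step is a converse showing that any trajectory and code can be replaced, at small cost, by a scheme that is described by logarithmically many bits on the boundary of each cell of a quadtree. The algorithm also applies to time division multiple access (TDMA) and to periodic flights.

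## I. Introduction

A base station carried by a UAV chooses its own channels. Flying towards one ground user (GU) strengthens that link and usually weakens others, and the flight uses time that could have been spent at a better position. The rate limits of such a system are therefore set jointly by the trajectory and the multiuser code. Without knowing these limits, one cannot tell how much a practical design loses.

Wu, Xu and Zhang [1] formulated this problem for the BC and treated two GUs, for which a hover-fly-hover trajectory is optimal. They left open the cases of more GUs and of unequal noise powers. Li and Xu [2] solved the multiple access channel (MAC) with GUs on a line, and Hu *et al.* [3] solved wireless power transfer on a line. All three works use the fact that a flight along a line can be made unidirectional. The path is then determined by its two endpoints.

In the plane, the path itself must be chosen. Successive convex approximation, as in [4], gives no bound on the gap to the global optimum. Designs that join the best hovering points by a traveling salesman path, as in [5], become optimal as the flight duration tends to infinity. Optimal control methods maximize a weighted sum rate [6], which describes only the convex hull of a region that is not convex in general. Worst-case guarantees are available for simpler models, such as a fixed radio range with fixed download times [7]. To our knowledge, no polynomial-time algorithm was known to approach the capacity region, or the TDMA region, for arbitrarily many GUs in the plane at finite speed and duration.

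Approximation schemes exist for the Euclidean traveling salesman problem [8], [9], for capacitated $k$-median in the plane [10], and, recently, for Euclidean capacitated vehicle routing [11]. The present problem differs from these in that the path is also the shared resource. The UAV transmits while flying, it need not visit any GU, and superposition coding (SC) serves GUs at many different distances at once.

Our results are the following.

- First, under the exact speed limit, the symmetric capacity is NP-hard to approximate within $2^{K^c}$ for every constant $c$ (Theorem 1). An efficient characterization must therefore allow some tolerance in speed or duration.
- Second, an arbitrarily small tolerance suffices. Our main result (Theorem 2) is a polynomial-time approximation scheme for the minimum delivery time and for every boundary point of the capacity region. It returns both an achievable scheme and an upper bound valid for all trajectories and codes.
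- Third, the same guarantee holds for TDMA with a general rate-distance law (Theorem 4). This includes the continuous-time, single-UAV case of the max-min throughput problem of [4].

Several tools come from earlier work. Shifted quadtrees and portals are due to Arora [8]. Our links between cells are a form of the well-separated pairs of Callahan and Kosaraju [12]. The view of SC as an allocation of infinitesimal power layers is due to Tse [13]; see also [14]. Duplicating badly cut facilities, and compressing boundary flows to logarithmically many bits, both appear in Cohen-Addad's work on clustering [10]. The new part is the converse in Proposition 2. It duplicates transmission time near cell boundaries, attaches the duplicates to one flyable path, and quantizes the service across each boundary with a precision that depends on its range.

Section II gives the model. Section III proves hardness, Section IV presents the approximation scheme, and Section V treats TDMA. Section VI concludes, and the longer proofs are in the appendices.

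*Notations:* Rates are in nats, and $\|\cdot\|$ is the Euclidean norm. The closure and boundary of a set $Q$ are $\overline Q$ and $\partial Q$. The Lebesgue measure of a set of times is $|\cdot|$.

## II. System Model and Problem Formulation

A UAV at altitude $H>0$ sends independent messages to $K$ GUs at $w_1,\dots,w_K\in\mathbb R^2$. Its horizontal position satisfies $\|x(t)-x(t')\|\le V|t-t'|$ on $[0,T]$, where $V>0$. The endpoints are free, as in [1]. We call a flight *periodic* if $x(0)=x(T)$ is also required.

The power gain to GU $k$ is $\gamma_0(H^2+\|x-w_k\|^2)^{-p/2}$. Its noise power is $\kappa_k\sigma^2$, with $1\le\kappa_k\le\kappa$. The integer $p\ge2$ and the bound $\kappa$ are fixed constants. The transmit power is at most $\bar P$ at all times. Put
$$S=\gamma_0\bar P/\sigma^2,\qquad N_k(x)=\kappa_k\,(H^2+\|x-w_k\|^2)^{p/2}.$$

At a fixed position $x$, number the GUs so that $N_1\le\dots\le N_K$. The Gaussian BC capacity region $\mathcal C_f(x)$ is the compact convex set of vectors $r\ge0$ such that
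$$r_k\le\ln\frac{N_k+z_k}{N_k+z_{k-1}}\quad\text{for some }0=z_0\le z_1\le\dots\le z_K\le S.\tag{1}$$
It is achieved by SC with powers $(z_k-z_{k-1})\bar P/S$. Given $r\in\mathcal C_f(x)$, one may take
$$z_k=z_{k-1}+(e^{r_k}-1)(N_k+z_{k-1}).\tag{2}$$

A given trajectory creates a family of parallel Gaussian BCs, whose capacity region consists of the time averages of instantaneous rate vectors [13], [14]. The capacity region of the UAV-enabled BC is thus
$$\mathcal C(V,T)=\Big\{\frac1T\int_0^T r(t)\,dt:\ x(\cdot)\text{ feasible},\ r(\cdot)\text{ measurable},\ r(t)\in\mathcal C_f(x(t))\Big\}.$$
For $K=2$, $p=2$ and $\kappa=1$, this is the region of [1], which is written there in its dual MAC form [15].

For a rate profile $\alpha\ge0$ with $\sum_k\alpha_k=1$, and for a nonzero vector $b\ge0$ of data amounts per unit bandwidth, consider
$$\text{(P1):}\quad r^*(V,T)=\sup\{r:\ r\alpha\in\mathcal C(V,T)\},$$
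$$\text{(P2):}\quad T^*(b)=\inf\{T:\ b/T\in\mathcal C(V,T)\}.$$
As $\alpha$ varies, (P1) traces the whole Pareto boundary. All inputs are rational, and $n\ge K$ denotes their total length in bits. GUs with zero demand are deleted. We write $D$ for a rational upper bound on the distances between GUs.

### A. Capacity Region Properties and Layered Representation

We treat SC and TDMA through one linear model. A *layered channel* consists of a nonzero finite measure $\nu$ on an interval $[0,Y]$ of layers, a class $c(k)\in\{1,\dots,q\}$ for each GU, and yield functions $g_c:[0,\infty)^2\to(0,\infty)$. For some $\Lambda\ge1$ we require the following.

- **(A1)** Each $g_c(d,y)$ is nonincreasing in $d$ and in $y$.
- **(A2)** For $d,\Delta\ge0$ and $y\in[0,Y]$,
$$g_c(d+\Delta,y+\Delta)\ge\Big(1-\frac{\Lambda\Delta}{H+d+y}\Big)g_c(d,y).$$
- **(A3)** The measure of an interval with rational endpoints is rational and computable in polynomial time. At rational arguments, $g_c$ can be approximated from below to relative error $1/M$, in time polynomial in the input length and $M$.

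A *plan* is a trajectory together with measurable shares $a_k(t,y)\ge0$ satisfying $\sum_k a_k(t,y)\le1$. It *delivers* $b$ if
$$\int_0^T\!\!\int a_k(t,y)\,g_{c(k)}(\|x(t)-w_k\|,y)\,d\nu(y)\,dt\ge b_k\quad\text{for all }k.\tag{3}$$

**Lemma 1.** The UAV-enabled BC is a layered channel with one class for each distinct noise power and with $\Lambda=6p\kappa$. That is, $b/T\in\mathcal C(V,T)$ if and only if some plan of duration $T$ and speed at most $V$ delivers $b$.

*Proof.* We first show that $\mathcal C_f(x)$ is the set of $r\ge0$ satisfying
$$r_k\le\int_0^S\frac{a_k(z)}{N_k+z}\,dz\quad\text{for some }a_k\ge0\text{ with }\sum_ka_k\le1.\tag{4}$$
Indicators of the intervals $[z_{k-1},z_k)$ give (1). Conversely, (4) implies, for all weights $\mu\ge0$,
$$\sum_k\mu_kr_k\le\int_0^S\max_k\frac{\mu_k}{N_k+z}\,dz.$$
For $j<k$, the ratio $(N_j+z)/(N_k+z)$ is nondecreasing in $z$. So the largest maximizing index is nondecreasing in $z$, and the right side is attained by a point of (1). By convexity, $r\in\mathcal C_f(x)$. Formula (2) shows that the shares can be chosen measurably in $t$.

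Now substitute $z=y^p$. Let $\nu$ be the image of Lebesgue measure on $[0,S]$, let $Y=\max(1,S)$, and put
$$g_c(d,y)=\big(\kappa_c(H^2+d^2)^{p/2}+y^p\big)^{-1}.$$
Properties (A1) and (A3) are clear. The function $g_c^{-1/p}$ is a norm of the vector $(H,d,y)$, and it is at least $(H+d+y)/3$. The norm of $(0,\Delta,\Delta)$ is at most $2\kappa\Delta$. The triangle inequality and $(1+s)^{-p}\ge1-ps$ give (A2). ∎

**Lemma 2.** If a plan delivers $b$ with duration $T$ and speed at most $V$, then for every $\lambda>0$ some plan delivers $\lambda b$ with duration $\lambda T$ and speed at most $V/\lambda$.

*Proof.* Replace $t$ by $t/\lambda$ in the trajectory and in the shares. ∎

## III. Capacity Characterization with an Exact Speed Limit

We first determine which kind of approximation can be hoped for.

**Theorem 1.** Let $p=2$ and let all noise powers be equal. Unless P = NP, the following hold.

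1. For no constant $c$ can $r^*(V,T)$ be approximated within a factor $2^{K^c}$ in polynomial time, even for the uniform rate profile.
2. No algorithm with running time polynomial in $n$ and $1/\varepsilon$ computes a number in $[T^*(b),(1+\varepsilon)T^*(b)]$, or a number in $[r^*(V,T),(1+\varepsilon)r^*((1+\varepsilon)V,T)]$.

*Proof.* A grid graph is a finite subset of $\mathbb Z^2$ in which points at distance one are adjacent. Deciding whether it has a Hamiltonian circuit is NP-complete [16].

The same holds for Hamiltonian paths with free endpoints. To see this, let $v$ be the leftmost point of the top row. Any Hamiltonian circuit uses the edge from $v$ to $v+(1,0)$, so we may assume that this edge exists. Add the points $v+(-1,1)$, $v+(0,1)$, $v+(1,1)$ and $v+(1,2)$. The first and last have degree one, and the new graph has a Hamiltonian path exactly when the old one has a Hamiltonian circuit.

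Place the $K$ GUs at the points of the new graph. For an integer $c\ge1$, set
$$V=1,\qquad T=K-0.9,\qquad H=\frac{2^{-K^c}}{100K^2},\qquad S=H^2,\qquad b_k=\frac1{20K}.$$
If a Hamiltonian path exists, follow it and hover above each GU for time $1/(10K)$, transmitting at rate $\ln2$. Then $T^*(b)\le K-0.9$ and $r^*(1,T)\ge1/(20K)$.

Otherwise, every path through the GUs has length at least $K-2+\sqrt2>K-0.6$. Any trajectory of length at most $K-0.8$ then stays at horizontal distance more than $1/(10K)$ from some GU. The rate of that GU never exceeds $100K^2H^2$. With $\varepsilon=1/(10K)$ we have $(1+\varepsilon)T<K-0.8$, and hence
$$T^*(b)\ge K-0.8,\qquad r^*(1+\varepsilon,T)\le100K^3H^2=\frac{4^{-K^c}}{100K}.$$
Each algorithm in the statement would distinguish the two cases. ∎

## IV. Capacity Characterization for Arbitrarily Many Users

### A. Capacity Region Characterization

**Theorem 2.** There is a deterministic algorithm which, given $\varepsilon\in(0,1)$, runs in time $(n/\varepsilon)^{O(\varepsilon^{-8})}$ and does the following.

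1. For (P2), it returns a plan of speed at most $V$ that delivers $b$ in time at most $(1+\varepsilon)T^*(b)$.
2. For (P1), it returns a number $\hat r\ge r^*(V,T)$, and a plan of duration $T$ and speed at most $(1+\varepsilon)V$ that achieves the rates $\hat r\alpha/(1+\varepsilon)$. In particular,
$$r^*(V,T)\le\hat r\le(1+\varepsilon)\,r^*((1+\varepsilon)V,T).$$

The plan consists of straight flights and hovering periods, with a constant rate vector on each. The SC powers are given by (2). The same statements hold for periodic flights.

We derive this from a decision version for general layered channels.

**Theorem 3.** Given a layered channel, $b$, $V$, $T$ and $\varepsilon\in(0,1)$, a deterministic algorithm either returns a plan delivering $b$ in time at most $(1+\varepsilon)T$, or correctly reports that no plan delivers $b$ in time $T$. Both alternatives refer to the speed limit $V$. The running time is $(nM)^{O(qM^7)}$, where $M=O(\Lambda/\varepsilon)$. The same holds for periodic flights.

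### B. Cells, Links and Portals

**Parameters.** Let $M$ be the least power of two exceeding a sufficiently large absolute constant times $\Lambda/\varepsilon$. Let $h\ge4$ be the least integer with $2^h\ge4KM^7h^2$, and let $m$ be the power of two in $[M^2h,2M^2h)$. Put
$$J=\log_2(Mm),\qquad s_i=2^i/m.$$
Choose units so that $V=1$ and $T=2^h$. Here $y$ is rescaled as a length, which preserves (A1)–(A3). Then
$$h=O(\log(KM)),\qquad h/m\le M^{-2},\qquad KM^2m^2\le T/M,\qquad s_{i+J}=M2^i.\tag{5}$$

**Frames.** An *anchor* is a point of the lattice $w_k+(2^i/M)\mathbb Z^2$ within distance $3\cdot2^i$ of $w_k$, for some $k$ and some integer $i$ with $H/2<2^i\le H+D$. A *frame* is an anchor together with a shift $\xi\in\{0,1/m,\dots,T-1/m\}^2$. There are $(nM)^{O(1)}$ frames.

Fix a frame and take its anchor as the origin. Let $I$ be the least integer with $2^I\ge64(H+Y+T+\max_k\|w_k\|)$. The *root* is the square
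$$\xi-(2^I/3,\,2^I/3)+[0,2^I)^2,$$
which contains all GUs. Its half-open dyadic subsquares of side $2^i$ have *level* $i$, and the lines bounding them are the *level-$i$ lines*. The two midlines of a square are its *bisectors*.

For $i\le I$, the number $2^I/3$ is at distance $2^i/3$ from $2^i\mathbb Z$. Therefore, whenever $\|x\|\le2T$,
$$\operatorname{dist}(x,\text{level-}i\text{ lines})\ge2^i/3-3T\ge2^i/4\qquad(h+6\le i\le I).\tag{6}$$
Let $Q^*$ be the square of level $h+6$ containing the origin.

**Cells.** Let $i_0\le0$ be the largest such integer with $2^{i_0}\le H/M$. Starting from the root, split a square of level $i>i_0$ into its four children if

- its closure is within distance $M2^i$ of a GU, or
- $i>0$ and it meets $Q^*$.

The squares of the resulting tree are *cells*, and its leaves are *atoms*. The level-0 cells inside $Q^*$ are *tiles*. A tile may be an atom or may be split further. The first rule applies to $O(KM^2)$ cells per level, and there are $n_{\rm lev}=I-i_0+1$ levels. So the tree has $(nM)^{O(1)}$ cells.

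**Links.** The *bands* of level $i$ are the layer intervals $[l2^i,(l+1)2^i)$, for integers $0\le l<2M$, that have positive $\nu$-measure. A *box* $(A,L)$ is a cell and a band of the same level. Viewed as products $A\times L$, any two boxes are nested or disjoint. The children of a box are the boxes one level lower that it contains.

A *link* of level $i$ is a tuple $e=(A,L,B,c)$, where $(A,L)$ is a box of level $i$, $B$ is a cell of level $i$, and $c$ is a class. It represents transmission from positions in $A$, on layers in $L$, to class-$c$ GUs in $B$. Its *top* is the smallest cell containing $A$ and $B$. We require
$$\operatorname{dist}(A,B)\le2M2^i,\qquad\operatorname{level}(\text{top})\le\max(i+J,0).\tag{7}$$
The *rank* of the link is $\operatorname{level}(\text{top})-i$. We write $L_e$ for its band.

Let $d_e$ be the least multiple of $2^i$ that bounds all distances between $\overline A$ and $\overline B$, and let $y_e$ be the upper end of $L$. Compute a rational $\hat g_e$ with
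$$(1-1/M)\,g_c(d_e,y_e)\le\hat g_e\le g_c(d_e,y_e).$$

**Portals.** Each cell $C\subseteq Q^*$ of level $i+1\ge1$ has *portals* at spacing $s_i$ along its two bisectors, including the center and the four ends. Portals of different cells are distinct vertices, even if their positions coincide.

For a cell $Q\subseteq Q^*$ of nonnegative level, its *outer portals* are the portals of its proper ancestors that lie in $\overline Q$. They lie on $\partial Q$. Each side of $Q$ lies on a bisector of at most one ancestor, so there are at most $4(m+1)$ outer portals.

An *edge labeled by the tile* $\ell$ is a straight segment between two outer portals of $\ell$. Loops are allowed. Let $n_0$ be the total number of cells, links and possible labeled edges, and put $\delta=n_0^{-2}$. The *cost* of an edge is its length rounded up to a multiple of $\delta$.

### C. Achievability and Converse

A *certificate* in a frame consists of a multigraph $G$ of labeled edges and four families of nonnegative numbers:

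- $\tau_A$, the time spent in cell $A$;
- $f_e$, the *flow* of link $e$, which is the time for which it uses its band;
- $u_{A,L}$, a bound on the time used up within box $(A,L)$;
- $v_{B,c}$, the data that class-$c$ GUs in $B$ receive through links of higher level.

They must satisfy the following conditions.

**(C1) Flight.** The time of a split cell is the sum of the times of its children, and atoms outside $Q^*$ have time zero. Moreover $\tau_{\rm root}\le(1+c_1/M)T$, where $c_1$ is the absolute constant from Appendix B. The union of the edges of $G$ is a nonempty connected subset of the plane. At most two vertices have odd degree, and none do in the periodic case. For each tile $\ell$, the time $\tau_\ell$ is at least the total cost of the edges labeled $\ell$, and it is zero if there are no such edges.

**(C2) Resources.** For every box,
$$\nu(L)\sum_{e\text{ from }(A,L)}f_e+\sum_{\text{children }(A',L')}\nu(L')\,u_{A',L'}\ \le\ \nu(L)\,u_{A,L},\qquad u_{A,L}\le\tau_A.$$

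**(C3) Demands.** Put $\mathrm{in}_{B,c}=\sum_{e\text{ into }(B,c)}\hat g_e\,\nu(L_e)f_e$. Then $v_{{\rm root},c}=0$, and
$$v_{B,c}+\mathrm{in}_{B,c}\ \ge\ \begin{cases}\sum_{\text{children }B'}v_{B',c},&B\text{ split},\\[3pt](1-9\Lambda/M)\sum_{k:\,w_k\in B,\ c(k)=c}b_k,&B\text{ an atom}.\end{cases}$$

**Proposition 1 (achievability).** From a certificate one can compute, in polynomial time, a plan of duration $(1+O(1/M))T$ that delivers $(1-9\Lambda/M)b$.

*Proof.* See Appendix A. ∎

To search for certificates efficiently, we restrict their numerical values. For a cell $C$ of positive level and a rank $j$ with $32M<2^j\le2^J$, the *bundle* $(C,j)$ is the set of links with top $C$ and rank $j$. The source cell of such a link is one of $O(M2^j)$ cells near the bisectors of $C$. Each source cell has $O(qM^3)$ links. So the size of the bundle is
$$E_{C,j}=O(qM^42^j).\tag{8}$$

Put $\theta=1/(Mn_{\rm lev})$. A certificate is *regular* if $G$ is connected as an abstract graph and the following hold.

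- **(R1)** The values $\tau$ and $u$ at cells of nonnegative level, and the flows of links whose top has positive level, are multiples of $\delta$ in $[0,2T]$.
- **(R2)** Each nonzero $v_{B,c}$ is an integer power of $1+\theta$ between $\frac\theta2\min_kb_k$ and $n_{\rm lev}\sum_kb_k$.
- **(R3)** On each bundle, the flow vector is $\omega$ times a nonnegative integer vector with sum at most $(4^{J-j}+1)E_{C,j}$. The step $\omega\in\{\delta,2\delta,4\delta,\dots\}$ depends on the bundle and is at most $2T$.

Condition (R3) is the reason for the polynomial running time. Links of rank close to $J$ are numerous, but they draw on a very thin strip along a bisector, so a few bits per link suffice. Links of lower rank need more precision, but their number decreases geometrically.

**Proposition 2 (converse).** If some plan delivers $b$ in time $T$, then some frame has a regular certificate.

*Proof.* See Appendix B. ∎

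**Proposition 3.** For a given frame, an algorithm with running time $(nM)^{O(qM^7)}$ either returns a certificate or correctly reports that no regular certificate exists.

*Proof.* See Appendix C. ∎

*Proof of Theorem 3.* Apply Proposition 3 to every frame. If no certificate is found, Proposition 2 shows that no plan exists. Otherwise, apply Proposition 1 and then Lemma 2 with $\lambda=(1-9\Lambda/M)^{-1}$. The resulting plan delivers $b$ in time $(1+O(\Lambda/M))T\le(1+\varepsilon)T$. ∎

*Proof of Theorem 2.* Round each $\kappa_k$ up to a power of $1+\varepsilon/3$. This leaves $q=O(1/\varepsilon)$ classes and $\Lambda=O(1)$, and it lowers each yield by a factor of at most $1+\varepsilon/3$. Apply Theorem 3 to the rounded channel, with duration $(1+\varepsilon/3)T$ and accuracy $\varepsilon/3$. By Lemmas 1 and 2, this gives the test of Theorem 3 for the true channel, in time $(n/\varepsilon)^{O(\varepsilon^{-8})}$.

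Compute positive rationals of polynomial length such that
$$R^+\ge\nu([0,Y])\max_cg_c(0,0),\qquad R^-\le\nu([0,Y])\min_cg_c(D,Y).$$
The sum rate never exceeds $R^+$. Hovering above $w_1$ achieves every rate vector with sum at most $R^-$. Hence $T^*(b)/\sum_kb_k\in[1/R^+,1/R^-]$ and $r^*(V,T)\in[R^-,R^+]$.

For (P2), test the durations $(1+\varepsilon)^j\sum_kb_k/R^+$ for $j=0,1,\dots$. The first accepted value is at most $(1+\varepsilon)T^*(b)$. The returned plan therefore has duration at most $(1+\varepsilon)^2T^*(b)$.

For (P1), test $b=rT\alpha$ for all $r=(1+\varepsilon)^jR^-\le R^+$ with $j\ge0$. Let $r$ be the largest accepted value. Then $\hat r=(1+\varepsilon)r\ge r^*(V,T)$. Lemma 2 with $\lambda=1/(1+\varepsilon)$ turns the returned plan into one of duration at most $T$ and speed at most $(1+\varepsilon)V$. Its average rates over $[0,T]$ are at least $\hat r\alpha/(1+\varepsilon)^2$.

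Both searches use polynomially many tests. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

## V. Achievable Rate Region with TDMA

Under TDMA, one GU is served at a time, in either the downlink or the uplink. Suppose that a GU of class $c$ at horizontal distance $d$ is served at rate $R_c(d)>0$. Assume that $R_c$ is nonincreasing and computable as in (A3), and that
$$R_c(d+\Delta)\ge\Big(1-\frac{\Lambda\Delta}{H+d}\Big)R_c(d).\tag{9}$$

**Theorem 4.** Both parts of Theorem 2 hold for the TDMA rate region, with free endpoints or with periodic flights. The running time is $(nM)^{O(qM^7)}$, where $M=O(\Lambda/\varepsilon)$.

*Proof.* Let $Y=0$, let $\nu$ be a unit mass at zero, and put $g_c(d,y)=R_c(d)$. This is a layered channel, and every TDMA schedule is a plan for it. Conversely, on each flight segment or hovering period of the plan in Appendix A, the shares are constant and the yield bounds hold at every position. Dividing that period among the GUs in proportion to their shares gives a TDMA schedule with the same guarantee. The searches in the proof of Theorem 2 now apply. ∎

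Since $\ln(1+\lambda s)\ge\lambda\ln(1+s)$ for $\lambda\in[0,1]$, condition (9) holds with $\Lambda=2p$ for $R_c(d)=\ln(1+S_c(H^2+d^2)^{-p/2})$. It is preserved by averaging over a fading gain whose law does not depend on $d$. Theorem 4 therefore also covers such ergodic rates whenever they can be evaluated as in (A3).

## VI. Concluding Remarks

For any number of GUs in the plane, the boundary of the capacity region can be computed and achieved in polynomial time, to any fixed accuracy in rate and speed. Unless P = NP, the tolerance in speed cannot be removed, and the dependence on the accuracy cannot be polynomial. The following questions remain.

- The exponent in the running time is large, so the scheme is not a practical solver as it stands. We do not know whether time $F(\varepsilon)\,n^{O(1)}$ is possible for some function $F$.
- The exponent depends on the noise ratio $\kappa$. Polynomial time for unbounded ratios is open.
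- The proof summarizes the unmet demand of a cell by one number per class. The MAC with individual power limits and successive decoding, multi-antenna channels, and interference channels are not covered by this argument.

## Appendix A: Proof of Proposition 1

*Shares.* Give the set of pairs (atom, layer) the product measure $\tau\otimes\nu$. A box $(A,L)$ corresponds to a subset of measure $\tau_A\nu(L)$. By (C2) and induction on the level,
$$\sum_{e:\ \text{box of }e\ \subseteq\ (A,L)}\nu(L_e)f_e\ \le\ \nu(L)\,\tau_A\qquad\text{for every box}.\tag{10}$$

Process the links in order of increasing level. Give each link $e$ a share function $a_e\ge0$, supported in its box and with integral $\nu(L_e)f_e$, while keeping $\sum_ea_e\le1$. This is always possible by (10), because an earlier box that meets the current box is contained in it.

Next, pass data down the tree according to (C3). This gives fractions $\phi_{e,k}\ge0$ with $\sum_k\phi_{e,k}\le1$, supported on the GUs in the target cell and class of $e$, such that
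$$\sum_e\phi_{e,k}\,\hat g_e\,\nu(L_e)f_e\ge(1-9\Lambda/M)b_k.$$
Once the layer axis is cut at all band endpoints, finding $a_e$ and $\phi_{e,k}$ amounts to solving linear programs of polynomial size.

In atom $A$, give GU $k$ the share $\sum_e\phi_{e,k}a_e(A,y)$. By (A1), its rate at every position in $\overline A$ is at least
$$r_k^A=\sum_e\phi_{e,k}\,\hat g_e\int a_e(A,y)\,d\nu(y).$$
Moreover $\sum_A\tau_Ar_k^A\ge(1-9\Lambda/M)b_k$. It remains to find a trajectory that devotes time $\tau_A$ to each atom $A$ while staying in $\overline A$.

*Trajectory.* Whenever an edge has multiplicity at least three, delete two copies. This preserves (C1). Identify coincident vertices and subdivide the edges where they meet. The result is a connected multigraph with at most two odd vertices, so it has an Euler trail. The trail is closed in the periodic case. Follow it, spending on each original edge a total time equal to its cost.

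If a tile $\ell$ is an atom with $\tau_\ell>0$, count the flight along its edges towards $\tau_\ell$. Hover on one of those edges for the remaining time.

If $\ell$ is split and $\tau_\ell>0$, insert a round trip starting from one of its edges. The trip follows the tree below $\ell$ from cell center to cell center, and hovers for time $\tau_A$ at the center of each atom $A$.

The only time not counted in $\tau_{\rm root}$ is flight within split tiles. There are $O(KM^2)$ such tiles, each with $O(m^2)$ edges of cost at most two. The round trips take total time $\sum_{i\le0}O(KM^22^i)=O(KM^2)$. By (5), the excess is $O(KM^2m^2)=O(T/M)$. ∎

## Appendix B: Proof of Proposition 2

### Step 1: Choice of frame

Project the given trajectory onto the convex hull of the GUs. This increases neither its speed nor its distance to any GU. Put $\rho_0=H+\min_k\|x(0)-w_k\|$. Taking $i$ with $2^i\le\rho_0<2^{i+1}$, we find an anchor within distance $\rho_0/M$ of $x(0)$.

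If $\rho_0\le2T$, the whole trajectory lies within $2T$ of this anchor. Otherwise, $H+\|x(t)-w_k\|\ge\rho_0/2$ for all $t$ and $k$. We then translate the trajectory so that it starts at the anchor. By (A1) and (A2), each yield retains a fraction at least $1-2\Lambda/M$ of its value.

In both cases we obtain a plan $(x,a)$ with $\|x(t)\|\le2T$ that delivers $(1-2\Lambda/M)b$.

Choose the shift $\xi$ uniformly at random. For a fixed point $x$, a level $0\le i\le h+5$, and $d\ge1/m$,
$$\Pr\big[\operatorname{dist}(x,\text{level-}i\text{ lines})\le d\big]=O(d/2^i).\tag{11}$$
For $i\le h$, this holds because each coordinate of $\xi$ modulo $2^i$ is uniform on $m2^i$ equally spaced values. For the other five levels, use the bound at level $h$.

For every $\xi$ we construct variables satisfying all the requirements except possibly the upper bounds on times and flows. We then show that the expected total time is $T+O(T/M)$.

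### Step 2: Duplication of time near boundaries

Let $Q$ be a cell of level $0\le i\le h+5$. Say that $Q$ *copies* the instant $t$ if $x(t)\notin Q$ and $\operatorname{dist}(x(t),Q)\le2s_i$. By (6), such a cell lies in $Q^*$. The copy is placed at the point $x_Q(t)$ of $\overline Q$ nearest to $x(t)$. This point lies on $\partial Q$, and convexity gives
$$\|x_Q(t)-w\|\le\|x(t)-w\|\qquad\text{for all }w\in Q.\tag{12}$$

Assign the copy to the first atom of $Q$, in a fixed order, whose closure contains $x_Q(t)$. Assign the original instant to the atom containing $x(t)$. Let $\tau_A$ be the total measure of the originals and copies assigned to atoms in $A$.

At each level, at most three cells copy a given instant. By (11), any copying at that level has probability $O(1/m)$. So the copies add expected time $O(hT/m)$.

### Step 3: Assignment of service to links

For each triple $(t,y,k)$ with $y\in[0,Y]$, define its level $i$ by
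$$M2^i\le H+\|x(t)-w_k\|+y<2M2^i.$$
Then $i_0\le i\le I$. Put $i'=\min\{I,\max(i+J,0)\}$, and let $Q$ be the level-$i'$ cell containing $w_k$.

If $x(t)\in Q$, use the original instant and put $x'=x(t)$. Otherwise $i'<I$, and (5) gives
$$\operatorname{dist}(x(t),Q)<2M2^i\le2s_{i'}.$$
By (6), this forces $i'\le h+5$. So $Q$ copies $t$, and we use that copy and put $x'=x_Q(t)$. In both cases, $\|x'-w_k\|\le\|x(t)-w_k\|<M2^{i+1}$ by (12).

The atom holding the chosen original or copy has level at most $i$, since otherwise it would have been split. Let $A$ be the level-$i$ cell containing that atom. Let $B$ be the level-$i$ cell containing $w_k$, and let $L$ be the level-$i$ band containing $y$. This band exists except for a $\nu$-null set of layers, which we ignore.

Both $A$ and $B$ lie in $Q$, so $e=(A,L,B,c(k))$ satisfies (7). Assign the triple to this link. Since $d_e\le\|x(t)-w_k\|+4\cdot2^i$ and $y_e\le y+2^i$, properties (A1) and (A2) give
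$$\hat g_e\ge(1-5\Lambda/M)\,g_{c(k)}(\|x(t)-w_k\|,y).\tag{13}$$

Define
$$f_e=\frac1{\nu(L_e)}\sum_k\iint_{(t,y,k)\text{ assigned to }e}a_k(t,y)\,d\nu(y)\,dt.$$
Inequality (10) holds for these flows. Indeed, each triple counted on its left side has $y\in L$ and has an original or a copy of $t$ in $A$, and $\sum_ka_k\le1$.

Two operations preserve (10). We may increase the time of any atom. We may also increase a positive flow by some amount, provided that we add the same amount to an atom of positive time in its source cell. Such an atom exists by (10).

### Step 4: Quantization of the flows

Consider a nonempty bundle of rank $j$, size $E$ and total flow $F$. Let $\omega$ be the least number in $\{\delta,2\delta,4\delta,\dots\}$ that is at least $4^{j-J}F/E$. Round each flow in the bundle up to a multiple of $\omega$. The integer multipliers sum to at most $(4^{J-j}+1)E$, and the added time is at most
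$$E\omega\le E\delta+2\cdot4^{j-J}F.\tag{14}$$

We now bound the total flow of all bundles with a given link level $i$ and rank $j$. If a triple is assigned to one of them, a bisector of the top meets the segment from $x'$ to $w_k$. Thus $x(t)$ is within $4M2^i$ of a line of level $i+j-1\ge0$.

Since $2^j>32M$, inequality (6) excludes this when $i+j-1\ge h+6$. At the other $h+6$ levels, it has probability $O(M2^{-j})$ by (11). That bound applies because $i\ge1-J$ gives $4M2^i\ge1/m$.

For each of the at most $2M$ bands, the total flow of these links is at most the measure of the set of such instants $t$. Their expected total flow is therefore $O(M^22^{-j}T)$. Summing the last term of (14) over all bundles gives, in expectation,
$$(h+6)\sum_{j\le J}4^{j-J}\,O(M^22^{-j}T)=O(hM^22^{-J}T)=O(hMT/m)=O(T/M).$$

Round all remaining flows up to multiples of $\delta$. Together with the terms $E\delta$ in (14), this costs at most $n_0\delta\le1$. Zero flows stay zero, so no new atom acquires positive time.

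### Step 5: Construction of the flight graph

A *labeled point* is a pair $(\pi,\ell)$, where $\ell$ is a tile and $\pi\in\overline\ell$. A *route* is a finite sequence of moves and switches between labeled points. A move is a straight segment with a fixed label. A switch changes the label from $\ell$ to $\ell'$ at a fixed point. It is allowed only at a portal of the smallest cell containing $\ell$ and $\ell'$. We need three facts.

**(a)** *A switch between two tiles of a cell $Q\subseteq Q^*$ at a point of $\partial Q$ is always allowed.*

Their smallest common cell $C$ lies in $Q$. The point is on a bisector of $C$ and on $\partial C$, so it is an end of that bisector and hence a portal. Consequently, a route can follow any segment of $\partial Q$ and pass through all its labeled points with labels in $Q$, with no additional length.

**(b)** *A change of label at a common point of two tiles, whose smallest common cell has level $i+1$, can be realized by a route of length at most $s_i$.*

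The tiles lie in different children of that cell. If the closures of these children meet only at the center, the point is already a portal. Otherwise, use (a) to follow their common side to the nearest portal, switch there, and return within the other child.

Now label each point of a straight segment by the tile containing it. A change of label as in (b) passes from one side of a level-$i$ line to the other. Along a segment, this happens at most once per line. So the segment becomes a route at an additional cost of at most $s_i$ for each level-$i$ line that it meets, summed over $i\ge0$.

**(c)** *Let $0\le i\le h+5$. Two labeled points at distance at most $3s_i$, whose tiles lie in one cell of level $i+1$, are joined by a route of length $O(s_i)$.*

Move each point by at most $s_0$ into the interior of its tile, and join the two by a segment. It meets no line of level above $i$. For $0\le j\le i$, it meets $O(1+s_i/2^j)$ lines of level $j$. The additional cost is
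$$\sum_{j=0}^iO(s_j+s_i/m)=O(s_i).$$

*The initial route.* Let $\Gamma$ interpolate $x$ linearly between consecutive multiples of $1/m$ in time. It has speed at most one, lies in $Q^*$, and satisfies $\|\Gamma(t)-x(t)\|\le s_0$.

Each of its $mT$ segments meets at most two level-$j$ lines. By (11), it meets one with probability $O(2^{-j}/m)$. Turning $\Gamma$ into a route therefore adds expected length
$$mT\sum_{j=0}^{h+5}s_j\,O(2^{-j}/m)=O(hT/m).$$

*Reaching the copies.* For each cell $Q\subseteq Q^*$ of level $0\le i\le h+5$, divide $\partial Q$ into $4m$ closed *pieces* of length $s_i$. Call a piece *active* if it is within $2s_i$ of the trajectory $x$.

Sample $x$ at time spacing $s_i$, which gives $O(T/s_i)$ points. Every active piece of level $i$ is within $3s_i$ of a sample. Each sample has $O(1)$ pieces within that distance, and it has any only with probability $O(1/m)$. So the expected total length of the active pieces, over all levels, is $O(hT/m)$.

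We attach the active pieces in order of decreasing level. After a piece $W$ of $Q$ has been attached, the route will pass through every labeled point of $W$ whose label lies in $Q$.

Let $W$ have level $i$. Choose $\pi\in W$ and $t$ with $\|\pi-x(t)\|\le2s_i$, and let $Q^+$ be the parent of $Q$. We claim that the current route passes within $3s_i$ of $\pi$ with a label in $Q^+$.

- If $\Gamma(t)\in Q^+$, use the point $\Gamma(t)$.
- Otherwise $Q^+\ne Q^*$, and the segment from $\pi$ to $\Gamma(t)$ meets $\partial Q^+$. The meeting point is within $2s_i$ of $x(t)$, since both ends of the segment are. It therefore lies on an active piece of $Q^+$, which has already been attached.

By (c) and (a), we can insert a closed detour of length $O(s_i)$ that goes to $\pi$, covers $W$, and returns. All these detours together have expected length $O(hT/m)$.

Every tile of positive time now occurs as a label. A copy made by $Q$ lies on an active piece of $Q$, in the closure of the tile that holds it. For an original instant with $x(t)\in\ell$, either $\Gamma(t)\in\ell$, or $x(t)$ is within $s_0$ of $\partial\ell$, in which case $\ell$ has an active piece.

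*The multigraph.* Replace each maximal part of the route with one label by the edge between the portals at its two ends. For a periodic flight, read the route cyclically. Otherwise, replace the first and last parts by loops at their single portal. If there is no switch at all, use one loop at the center of the parent of the tile.

Reduce all multiplicities to at most two by deleting pairs of edges. The resulting multigraph $G$ is connected, has the required parities, and uses every label of the route.

The total length of its edges labeled $\ell$ is at most $|\{t:\Gamma(t)\in\ell\}|$ plus the length of the detours labeled $\ell$. On the other hand, $\tau_\ell\ge|\{t:x(t)\in\ell\}|$. By (11), the instants at which $x(t)$ and $\Gamma(t)$ lie in different tiles have expected measure $O(T/m)$. Rounding lengths up to costs adds at most $2n_0\delta$.

Hence, by adding expected total time $O(hT/m)+O(1)$ to atoms of labeled tiles, we make each $\tau_\ell$ at least the cost of its edges.

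### Step 6: The remaining variables

Define $u_{A,L}$ from the bottom up, as the least multiple of $\delta$ satisfying the first inequality in (C2). By induction, $u_{A,L}$ exceeds the left side of (10), divided by $\nu(L)$, by at most $\delta$ times the number of cells contained in $A$. It is zero if $\tau_A=0$.

Add $n_0\delta$ to each atom of positive time, and round its time up to a multiple of $\delta$. This costs at most two units of time in total, and it establishes (C2).

Let $\beta_{k,i}$ be the integral of $a_k(t,y)\hat g_e$ over the level-$i$ triples of GU $k$, where $e$ is the assigned link. By Step 1 and (13),
$$\sum_i\beta_{k,i}\ge(1-7\Lambda/M)b_k.$$
Cap each $\beta_{k,i}$ at $b_k$, and replace values below $\theta b_k$ by zero. The sum remains at least $(1-8\Lambda/M)b_k$.

For a cell $B$ of level $i$, let $k$ range over its class-$c$ GUs, and put
$$\bar v_{B,c}=\sum_k\sum_{i'>i}\beta_{k,i'}.$$
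Note that $\mathrm{in}_{B,c}\ge\sum_k\beta_{k,i}$. Let $v_{B,c}$ be $(1+\theta)^{i-I}\bar v_{B,c}$ rounded down to a power of $1+\theta$, with zero left unchanged. Then $v_{{\rm root},c}=0$. For a split cell,
$$\sum_{\text{children }B'}v_{B',c}\le(1+\theta)^{i-1-I}\big(\bar v_{B,c}+\mathrm{in}_{B,c}\big)\le v_{B,c}+\mathrm{in}_{B,c}.$$

An atom containing a GU has level $i_0$. Since $(1+\theta)^{-n_{\rm lev}}\ge1-1/M$, such an atom satisfies
$$v_{B,c}+\mathrm{in}_{B,c}\ge(1-1/M)\sum_k\sum_i\beta_{k,i}\ge(1-9\Lambda/M)\sum_kb_k.$$
This proves (C3). The capping and discarding of the $\beta_{k,i}$ give (R2).

By (5), the expected time added in Steps 2–6 is at most $c_1T/M$ for an absolute constant $c_1$. Some shift therefore gives $\tau_{\rm root}\le(1+c_1/M)T\le2T$. For this shift, (C2) bounds all flows and all values $u$ by $2T$. The step of each bundle is either $\delta$ or at most one of its flows. So (C1), (R1) and (R3) hold as well. ∎

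## Appendix C: Proof of Proposition 3

We use dynamic programming over the cells of nonnegative level.

*Connectivity.* Let $Q\subseteq Q^*$. We partition the edges labeled by tiles of $Q$ into *groups*, each of which is connected as a subset of the plane. Order the outer portals of $Q$ cyclically, breaking ties between coincident portals arbitrarily.

Merge two groups whenever they share a portal, or whenever their outer portals interlace in this order. The second rule preserves connectedness, because two connected polygonal sets in a square that interlace on its boundary must meet. When no further merge is possible, the groups induce a noncrossing partition of the outer portals in use.

The *summary* of $Q$ records:

- this noncrossing partition, and whether the edge set is empty;
- the degree parity of each outer portal;
- the number of other portals of odd degree.

We reject an edge set if the last number exceeds two, or exceeds zero in the periodic case. We also reject it if a group without outer portals coexists with another group. A set of $s$ cyclically ordered points has at most $4^s$ noncrossing partitions, so there are $2^{O(m)}$ summaries.

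The groups of a larger cell are formed from those of its children by the same merging rules. Its summary, or its rejection, is determined by their summaries.

Within a tile, add the edges one at a time. The new summary depends only on the old summary and the added edge. A shortest-path computation on the set of summaries therefore finds a least-cost edge set for each summary.

The cell $Q^*$ has no outer portals. Any nonempty edge set accepted there is a single group, and so it is connected in the plane. Conversely, the multigraph of a regular certificate is never rejected. A group without outer portals shares no vertex with any other edge, so in a connected graph it is the whole graph.

*States.* A link *leaves* $Q$ if exactly one of its two cells is contained in $Q$. The *state* of $Q$ consists of:

- the numbers $\tau_Q$, $u_{Q,L}$ and $v_{Q,c}$;
- the flows of all links leaving $Q$;
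- the summary of $Q$, if $Q\subseteq Q^*$.

We construct a list of $(nM)^{O(qM^7)}$ states that contains the state of $Q$ in every regular certificate. By (R1) and (R2), the first item has $(nM)^{O(M+q)}$ possible values. The third has $2^{O(M^2h)}$.

It remains to count the flows. Let $Q$ have level $i_Q$. Every link leaving $Q$ has a top of positive level. There are $O(qM^5)$ such links whose level $i$ satisfies $2^i\ge2^{i_Q}/(32M)$. By (R1), each has $(nM)^{O(1)}$ possible flows.

Every other link leaving $Q$ has a rank $j$ with $32M<2^j\le2^J$, so it belongs to a bundle $(C,j)$. Its two cells lie on different sides of a bisector of $C$, at distance at most $2M2^i<2^{i_Q}$ from each other. This bisector lies on a level-$i_Q$ line at distance less than $2^{i_Q}$ from $Q$, so it contains a side of $Q$. Hence at most four cells $C$ occur.

For each of these cells, we list the possible flow vectors on all its bundles. The number of nonnegative integer vectors with $E$ entries and sum at most $sE$ is
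$$\binom{(s+1)E}{E}\le\big(e(s+1)\big)^E.$$
By (R3) and (8), the logarithm of the number of choices for the integer vectors is at most
$$\sum_{j\le J}O\big(qM^42^j(J-j+1)\big)=O(qM^42^J)=O(qM^7h).$$
Each step $\omega$ has $O(\log(nM))$ possible values. The steps thus contribute a further $O(J\log\log(nM))=O(M\log(nM))$ bits. Since $h=O(\log(nM))$, the list has the stated size, and it can be enumerated within the same bound.

*Recursion.* A *base cell* is a cell of level zero or an atom of positive level. Fix a state of a base cell $Q$. All other numerical variables in the constraints of $Q$ and its descendants belong to proper descendants of $Q$, or to links with both cells in $Q$. They occur in no other constraint, so we test their feasibility by linear programming.

If $Q$ is a tile, we also require $\tau_Q$ to be at least the least cost for its summary, and to be zero if the summary is empty. We store one witness for each feasible state.

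For any other cell $Q$, try each listed state of $Q$ with each choice of feasible states of its four children. Check that the summaries combine correctly, and that a link occurring in two of these five states has the same flow in both. Then check the constraints (C1)–(C3) belonging to $Q$ itself. The only variables not yet fixed are the flows of links from $Q$ to $Q$, which are handled by linear programming.

Any two parts joined in this recursion share only variables recorded in their states. So a feasible state of the root, obtained with a nonempty summary at $Q^*$, yields a certificate. If a regular certificate exists, induction shows that all its states are found feasible.

The running time is polynomial in the number of cells and in the size of the lists. It is therefore $(nM)^{O(qM^7)}$. ∎
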